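# Telescopes of dual Snaith summands and Eilenberg–MacLane spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(n,j)$ be the Spanier–Whitehead dual of the extended power $D_{n+1,j}S^{-n}$. For $n=1$ these are the dual Brown–Gitler spectra. Kuhn conjectured that the telescope of $T(n,j)\to T(n,2j)\to\cdots$ is a wedge of stable summands of Eilenberg–MacLane spaces $K(V,n)$, and he verified this in cohomology. We prove the conjecture for all $n$ and $j$, extend it to odd primes, and compute the multiplicities of the summands. The main step is a lifting theorem for natural transformations out of a divided power functor over the sphere spectrum. It allows us to realise topologically the passage from Brown–Gitler algebras to Campbell–Selick algebras.

## 1. Introduction

We study a family of finite spectra built from configuration spaces, and show that their telescopes are assembled from Eilenberg–MacLane spaces.

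For $n,j\ge1$, let $D_{n+1,j}S^{-n}$ be the Thom spectrum of $-n\rho$ over the space of $j$-element subsets of $\mathbb R^{n+1}$, where $\rho$ is the permutation bundle. Up to suspension, this is the $j$-th Snaith summand of $\Omega^{n+1}S^{N+1}$ for suitable $N$. Its dual is denoted by $T(n,j)$. At the prime 2, the James–Hopf maps give maps $\varphi:T(n,j)\to T(n,2j)$ that are injective in mod 2 homology [K]. We write $\varphi^{-1}T(n,j)$ for their telescope.

The spectrum $\varphi^{-1}T(1,j)$ realises the $j$-th Carlsson module, and is a wedge of stable summands of classifying spaces of elementary abelian 2-groups $V$. Ravenel proposed a duality between iterated loop spaces of spheres and Eilenberg–MacLane spaces [R]. Refining a question of his, Kuhn conjectured in [K] that $\varphi^{-1}T(n,j)$ is the corresponding wedge of summands of the spaces $K(V,n)$, for every $n$.

Fix a prime $p$. Each $p$-restricted partition $\lambda$ determines a simple polynomial functor $L_\lambda$, with weight spaces $L_\lambda^\alpha$, and a summand $Y_\lambda(n)$ of $\Sigma^\infty K(V,n)$ (see Section 3). Set
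$$m_\lambda(j)=\sum_{\alpha}\dim L_\lambda^\alpha,\qquad C(n,j)=\bigvee_\lambda m_\lambda(j)\,Y_\lambda(n),$$
where $\alpha$ runs over the finitely supported functions $\mathbb Z\to\mathbb N$ with $\sum_i\alpha_ip^i=j$. We prove the following.

**Theorem A** (Theorem 7.1). *Let $p$ be any prime and $n,j\ge1$.*

1. *There is a map $T(n,j)\to C(n,j)$ that is injective in mod $p$ homology. It is bijective in homology in degrees $\le r$ when $p^{(p-1)2^{r+1}}$ divides $j$.*
2. *There are sequences $T(n,j)\to T(n,p^{\ell_1}j)\to T(n,p^{\ell_2}j)\to\cdots$, with $0<\ell_1<\ell_2<\cdots$, of maps that are injective in mod $p$ homology. The telescope of every such sequence is $p$-locally equivalent to $C(n,j)$.*

The case $p=2$ settles the conjecture.

**Corollary B** (Corollary 7.2). *At the prime 2, $\varphi^{-1}T(n,j)\simeq C(n,j)$. In particular, $\Sigma^\infty K(\mathbb Z/2,n)$ is a wedge summand of $\varphi^{-1}T(n,1)$.*

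The case $n=1$ is classical. It comes from the work of Carlsson [C], Goerss [Go] and Lannes [L], and relies on the injectivity of the Brown–Gitler and Carlsson modules among unstable modules. For $n\ge2$ this injectivity fails. Kuhn proved that the two sides of the conjecture have isomorphic mod 2 cohomology [K], and to our knowledge this was the best result available.

The plan of our proof comes from the twisted instability relation $Sq_0x=(dx)^2$, which occurs in [K] and is studied by Ikonicoff in [I1, I2]. He shows that truncations of the Brown–Gitler algebra, the Carlsson algebra and the Campbell–Selick algebras [CS] are one free construction, in which $d$ is respectively nilpotent, invertible or of finite order. In our setting, $T(n,j)$ belongs to the first case and its telescope to the second. The third case is represented by a space, namely $K(\mathbb F_q,n)$, and it approximates the other two as $q$ and the power of $p$ dividing $j$ grow. We therefore construct a map of spectra $T(n,j)\to\Sigma^\infty K(\mathbb F_q,n)$ that realises the passage from nilpotent $d$ to periodic $d$. This map comes from a general lifting result, Theorem 4.3, which is the main new ingredient.

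Kuhn also conjectured in [K] that each finite spectrum $T(n,j)$ is a retract of a suspension spectrum. We do not settle that separate conjecture.

**Notation 1.1.**

- $H_*$ is mod $p$ homology, and $mE$ is a wedge of $m$ copies of $E$. Spectra are $p$-local, except in Sections 2, 4 and 5.
- $\mathrm{Fin}_*$ is the category of finite pointed sets. For $X\in\mathrm{Fin}_*$, we set $\bar X=X\setminus\{*\}$.
- For an abelian group $A$, $A\langle X\rangle=A^{\bar X}$ is the group of reduced chains. With $S^n=\Delta^n/\partial\Delta^n$, the simplicial group $A\langle S^n\rangle$ is a $K(A,n)$.
- $J=\{1,\dots,j\}$, and $\rho=\mathbb R^J$ is the permutation representation of $\Sigma_j$.
- Natural transformations of functors $\mathrm{Fin}_*\to\mathrm{Sp}$ are homotopy coherent. They form a spectrum $\mathrm{Nat}(-,-)$.

## 2. Divided powers over the sphere spectrum

In this section, we exhibit $T(n,j)$ as the value on $S^n$ of a functor that lifts the divided power functor $\Gamma^j$. The compactified configuration spaces involved are those of Arone's tower for mapping spaces [A1].

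**Definition 2.1.** For a pointed simplicial set $X$, set
$$P_j(X)=S^{-\rho}\wedge\Sigma^\infty\big((S^1\wedge X)^{\wedge J}/\Delta\big),\qquad \Gamma^j_{\mathbb S}(X)=P_j(X)_{h\Sigma_j},$$
where $\Delta$ is the fat diagonal.

Smash powers and fat diagonals are formed levelwise. Hence $\Gamma^j_{\mathbb S}(X)$ is the realisation of the simplicial spectrum $\Gamma^j_{\mathbb S}(X_\bullet)$.

**Proposition 2.2.**

1. *For $X\in\mathrm{Fin}_*$, the spectrum $\Gamma^j_{\mathbb S}(X)$ is a finite wedge of copies of $S^0$, and $\pi_0\Gamma^j_{\mathbb S}(X)\cong\Gamma^j(\mathbb Z\langle X\rangle)$ naturally.*
2. *One has $\Gamma^j_{\mathbb S}(S^n)\simeq T(n,j)$. This spectrum has cells in dimensions at most $nj$.*

*Proof.* (1) The space $(S^1\wedge X)^{\wedge J}/\Delta$ is the one-point compactification of the space of injections $J\to\mathbb R\times\bar X$. The components of the latter are convex open subsets of $\rho$, which we call chambers. They are indexed by the labellings $J\to\bar X$ together with a total order on each fibre.

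Collapsing $S^\rho$ onto a chamber gives a canonical element of $\pi_0P_j(X)$. These elements form a basis, which $\Sigma_j$ permutes freely and without signs. The orbits correspond to the functions $a:\bar X\to\mathbb N$ of sum $j$. We identify the orbit of $a$ with $\gamma_a=\prod_x\gamma_{a_x}(x)$.

A pointed map kills a chamber if it sends one of its labels to the base point. Otherwise it sends the chamber to the sum of the chambers into which it is cut. Identifying $x$ with $y$ therefore sends $\gamma_a(x)\gamma_b(y)$ to $\binom{a+b}{a}\gamma_{a+b}(x)$, as required.

(2) The space $B$ of $j$-element subsets of $\mathbb R^{n+1}$ is the interior of a compact manifold with boundary, and has tangent bundle $(n+1)\rho$. By Atiyah duality [At], the dual of $B^{-n\rho}$ is the one-point compactification of $B$ twisted by $n\rho-(n+1)\rho=-\rho$. This is $\Gamma^j_{\mathbb S}(S^n)$. The bound on cells holds because $B^{-n\rho}$ is $(-nj)$-connective. ∎

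**Notation 2.3.** We write $\iota\in\pi_0P_j(J_+)$ for the chamber of the identity labelling. Its image in $\Gamma^j(\mathbb Z\langle J_+\rangle)$, also written $\iota$, is the product of the $j$ generators.

## 3. Stable summands of Eilenberg–MacLane spaces

In this section, we define the spectra $Y_\lambda(n)$. We then approximate $C(n,j)$ by a summand of $\Sigma^\infty K(\mathbb F_q,n)$, cut out by the action of $\mathbb F_q^\times$ as in Campbell and Selick's work [CS].

### Recollections about simple modules

A partition $\lambda$ is *$p$-restricted* if $\lambda_i-\lambda_{i+1}<p$ for all $i$. Let $L_\lambda$ be the simple polynomial functor over $\mathbb F_p$ of highest weight $\lambda$. The dimension of a weight space $L^\alpha_\lambda$ depends only on the multiset of non-zero entries of $\alpha$. It vanishes unless $\sum\alpha_i=|\lambda|$. We use two facts.

- Let $V$ be a finite $\mathbb F_p$-vector space. The $L_\lambda(V)$, for $\lambda$ restricted with at most $\dim V$ parts, are the distinct simple $\mathbb F_p[\mathrm{End}\,V]$-modules, and they are absolutely simple [HK]. If $\lambda$ has more parts, then $L_\lambda(V)=0$.
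- For $\lambda$ restricted, the weight space $L_\lambda^{(1,\dots,1)}$ is non-zero [Gr, §6.4].

From now on, $\lambda$ is restricted and non-empty. The homotopy groups of $\Sigma^\infty K(V,n)$ are finite $p$-groups, so $\mathbb Z_p[\mathrm{End}\,V]$ acts on this spectrum in the homotopy category.

**Definition 3.1.** Set $Y_\lambda(n)=e_\lambda\Sigma^\infty K(V,n)$, where $e_\lambda\in\mathbb Z_p[\mathrm{End}\,V]$ is a primitive idempotent that acts non-trivially on $L_\lambda(V)$.

The idempotent $e_\lambda$ is unique up to conjugacy. If $V$ is a retract of $V'$, then $\mathbb Z_p[\mathrm{End}\,V]$ is a corner of $\mathbb Z_p[\mathrm{End}\,V']$, so $Y_\lambda(n)$ does not depend on $V$. Decomposing an arbitrary idempotent $e$ into primitive ones gives
$$e\,\Sigma^\infty K(V,n)\simeq\bigvee_\lambda\big(\dim eL_\lambda(V)\big)\,Y_\lambda(n).\tag{1}$$

**Lemma 3.2.** *The spectrum $Y_\lambda(n)$ is a retract of $\Sigma^\infty K(\mathbb Z/p,n)^{\wedge|\lambda|}$. In particular, it is $(n|\lambda|-1)$-connected.*

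*Proof.* Take $V=\mathbb F_p^{|\lambda|}$ and $e=\prod_i(1-\pi_i)$, where $\pi_i\in\mathrm{End}\,V$ kills the $i$-th coordinate. The left side of (1) is the stated smash power, and $eL_\lambda(V)=L_\lambda^{(1,\dots,1)}\neq0$. ∎

### Approximation by finite fields

**Lemma 3.3.** *Let $c\ge1$, let $j>0$ be divisible by $p^{2c}$, and let $q=p^s>j+1$. For $\alpha:\mathbb Z\to\mathbb N$ with $\sum\alpha_i\le c$, the following are equivalent:*

1. *$\sum\alpha_ip^i=j$;*
2. *$\alpha$ is supported in $\{0,\dots,s-1\}$ and $\sum\alpha_ip^i\equiv j \pmod{q-1}$.*

*Proof.* We first observe that if a sum of $t$ powers of $p$, with least exponent $i_0$, lies in $p^m\mathbb Z$, then $t>m-i_0$. This is clear if $i_0\ge m$. Otherwise the number of terms equal to $p^{i_0}$ is divisible by $p$. Grouping them gives a shorter sum with least exponent $i_0+1$, and induction applies.

Assume (1). Every exponent that occurs satisfies $p^i\le j<q$, and the observation shows that the least one is positive. This gives (2).

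Assume (2), and write $N=\sum\alpha_ip^i=j+t(q-1)$. Since $0<j<q-1$ and $0\le N\le c(q-1)$, one has $0\le t<c$. Suppose that $t>0$. Then $N+t$ is a sum of fewer than $2c$ powers of $p$ with least exponent $0$. But $N+t=j+tq$ is divisible by $p^{2c}$, which contradicts the observation. ∎

Shifting $\alpha$ shows that $m_\lambda(pj)=m_\lambda(j)$, so that $C(n,pj)=C(n,j)$. By Lemma 3.3, each $m_\lambda(j)$ is finite. By Lemma 3.2, the homotopy groups of $C(n,j)$ are therefore finite.

**Definition 3.4.** A power $q=p^s$ is *adapted to $j$* if $s$ is a prime different from $p$ and $q>pj$.

Let $q$ be adapted to $j$. We write $k$ for $\mathbb F_q$ when it serves as a coefficient field, $W$ for its ring of Witt vectors, and $\omega$ for the Teichmüller character. For a module $M$ over $W[\mathbb F_q^\times]$, let $M_{(a)}$ be its $\omega^a$-eigenspace, called the part of *weight* $a$.

The group $\Lambda=\mathbb F_q^\times\rtimes\mathrm{Gal}(\mathbb F_q/\mathbb F_p)$ acts on $\mathbb F_q$ and has order prime to $p$. Since $0<(p-1)j<q-1$ and $s$ is prime, the $s$ residues $p^ij$ modulo $q-1$ are distinct. Let $f_j\in\mathbb Z_p[\Lambda]$ be the product of two commuting idempotents: the projector onto these $s$ weights, and the average over the Galois group. That group permutes the $s$ weights simply transitively. Hence, for every $\mathbb F_p[\Lambda]$-module $M$, the projection
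$$k\otimes f_jM\longrightarrow(k\otimes M)_{(j)}\tag{2}$$
is an isomorphism. We set $C_q(n,j)=f_j\Sigma^\infty K(\mathbb F_q,n)$.

**Proposition 3.5.** *Fix $j,r\ge1$. For every sufficiently large adapted $q$, there is a map $C_q(n,j)\to C(n,j)$ that is bijective on $H_d$ for $d\le r$.*

*Proof.* The space $k\otimes\mathbb F_q$ is a sum of lines of weights $1,p,\dots,p^{s-1}$. By (1) and (2), the multiplicity of $Y_\lambda(n)$ in $C_q(n,j)$ is therefore the sum of $\dim L_\lambda^\alpha$ over the $\alpha\in\mathbb N^s$ with $\sum_{i=0}^{s-1}\alpha_ip^i\equiv j\pmod{q-1}$.

A cyclic shift of $\alpha$ shows that this sum is unchanged when $j$ is multiplied by $p$. Apply Lemma 3.3 to $p^{2r}j$. For $q>p^{2r}j+1$ and $|\lambda|\le r$, it shows that the multiplicity is $m_\lambda(j)$.

The two spectra thus share the summand $\bigvee_{|\lambda|\le r}m_\lambda(j)Y_\lambda(n)$. Its complement in each is $r$-connected by Lemma 3.2. Projecting onto this summand and including it gives the map. ∎

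## 4. Functors with vanishing Frobenius

In this section, we introduce a condition on a functor of finite sets under which maps from $\Gamma^j$ to its linearisation lift to the sphere spectrum. The condition generalises the fact that adding a vector to itself $p$ times gives zero in characteristic $p$. Stabilisers are denoted by subscripts.

**Definition 4.1.** A functor $G:\mathrm{Fin}_*\to\mathrm{Fin}_*$ has *vanishing Frobenius* if the following holds for every finite $p$-group $Q$ and every map $f:A\to B$ of finite pointed $Q$-sets. Let $B'\subset B$ consist of the base point and the points $f(a)$ with $Q_a=Q_{f(a)}$. Then $G(f)$ maps $G(A)^Q$ into the image of $G(B')\to G(B)$.

**Example 4.2.** For a finite $\mathbb F_p$-vector space $V$, the functor $X\mapsto V\langle X\rangle$, pointed by $0$, has vanishing Frobenius. Indeed, let $g\in V\langle A\rangle^Q$ and $b\notin B'$. The $p$-group $Q_b$ acts on $f^{-1}(b)$ without fixed points, and the coefficients of $g$ are constant on its orbits. The coefficient of $b$ in $f_*g$ is their sum, which is zero.

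For a subset $T$ of a finite set $A$, we write $\pi_T$ for the idempotent of $A_+$ that sends $T$ to the base point and fixes the other points.

**Theorem 4.3.** *Let $G$ have vanishing Frobenius. Let $v\in\mathbb Z_p\langle G(J_+)\rangle$ be invariant under $\Sigma_j$ and killed by $\pi_a$ for every $a\in J$. Then there is a natural transformation $\theta:\Gamma^j_{\mathbb S}\to(\Sigma^\infty G)^\wedge_p$ of functors on $\mathrm{Fin}_*$ with $\theta_*(\iota)=v$.*

The proof occupies Section 5.

**Remark 4.4.** Some hypothesis on $G$ is needed. Take $p=j=2$, $G(X)=(X\wedge X)/\Sigma_2$, and let $v$ be the class of $1\wedge2$. If $\theta$ existed, identifying the two points would show that a basis element of $\mathbb Z_2\langle G(S^0)\rangle$ is divisible by 2.

## 5. Proof of Theorem 4.3

Throughout this section, $G$ has vanishing Frobenius and $H$ is a Sylow $p$-subgroup of $\Sigma_j$. We first compute $\mathrm{Nat}(P_j,\Sigma^\infty G)$ by the Yoneda method used in [A2]. We then refine this spectrum to a genuine $H$-spectrum. The refinement is chosen so that all obstructions to lifting $v$ lie in negative homotopy groups of a connective spectrum.

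**Notation 5.1.**

- For a diagram $E$ of spectra on a finite poset $I$ with least element $0$, $\mathrm{tfib}_IE$ is the fibre of $E(0)\to\mathrm{holim}_{I\setminus0}E$. We use Bousfield–Kan homotopy limits.
- For $F:\mathrm{Fin}_*\to\mathrm{Sp}$ and a finite set $A$, set $\mathrm{cr}_AF=\mathrm{tfib}_{T\subset A}F(A_+/T)$. A surjection $A\to A'$ induces a map $\mathrm{cr}_AF\to\mathrm{cr}_{A'}F$, by taking inverse images of subsets.
- $\Pi$ is the poset of partitions of the set $J$, ordered by coarsening. Its least element $0$ is the discrete partition. For $\mu\in\Pi$, $J/\mu$ is the set of blocks, and $\rho_\mu=\mathbb R^{J/\mu}\subset\rho$.

**Lemma 5.2.** *There is an equivalence of spectra with $\Sigma_j$-action*
$$\mathrm{Nat}(P_j,F)\simeq S^\rho\wedge\mathrm{tfib}_{\mu\in\Pi}\ \Omega^{\rho_\mu}\mathrm{cr}_{J/\mu}F.\tag{3}$$
*The projection to the term $\mu=0$, followed by $\mathrm{cr}_JF\to F(J_+)$, is evaluation at $\iota$.*

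*Proof.* The spectrum $\Sigma^\infty X^{\wedge A}$ is the total cofibre of the cube $T\mapsto\Sigma^\infty_+\mathrm{Fin}_*(A_+/T,X)$. The Yoneda lemma gives $\mathrm{Nat}(\Sigma^\infty X^{\wedge A},F)\simeq\mathrm{cr}_AF$, naturally for surjections in $A$.

The fat diagonal of $(S^1\wedge X)^{\wedge J}$ is the union of the subcomplexes $S^{\rho_\mu}\wedge X^{\wedge J/\mu}$ for $\mu>0$. Their intersections correspond to joins of partitions, so this union is their homotopy colimit. This gives (3). The projection is restriction along $\Sigma^\infty X^{\wedge J}\to P_j(X)$, which carries the identity labelling to $\iota$. ∎

### Recollections about equivariant spectra

We write $\Phi^Q$ for geometric fixed points [LMS]. One has $\Phi^Q\Sigma^\infty Y=\Sigma^\infty Y^Q$ and $\Phi^QS^U=S^{U^Q}$ for virtual representations $U$, and $\Phi^Q$ is exact and monoidal. The functors $\Phi^Q$, for $Q\subset H$, jointly detect equivalences. If all the $\Phi^QE$ are connective, then $E^H$ is connective, by induction on isotropy.

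Suppose that $Q$ acts on a finite poset $I$, and that $E$ is a $Q$-diagram of genuine spectra on $I$. Then $\mathrm{holim}_IE$ is a genuine $Q$-spectrum [DM], and naturally
$$\Phi^Q\,\mathrm{holim}_IE\simeq\mathrm{holim}_{I^Q}\Phi^QE.\tag{4}$$
To see this, filter by the skeleta of the nerve of $I$. By the Wirthmüller isomorphism, each orbit of non-fixed simplices contributes a spectrum induced from a proper subgroup, and $\Phi^Q$ kills it.

### The genuine refinement

The right side of (3) involves $F$ only on pointed quotients of $J_+$ and on the quotient maps between them. For such a quotient $B$, let $G'(B)$ be the realisation of the Čech nerve of the surjection $G(J_+)\to G(B)$. These pointed spaces form an $H$-diagram on the poset of quotients, and $G'(B)\to G(B)$ is a non-equivariant equivalence.

If $Q\subset H$ preserves $B$, then $G'(B)^Q$ is the Čech nerve of $G(J_+)^Q\to G(B)$. It is therefore equivalent to the finite set
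$$I_Q(B)=\mathrm{im}\big(G(J_+)^Q\to G(B)\big).$$

**Definition 5.3.** Let $N$ be the genuine $H$-spectrum obtained from the right side of (3) by replacing each $F(B)$ by $\Sigma^\infty G'(B)$. Let $N\to Z$ be the projection to the term $\mu=0$.

The spectrum with $H$-action underlying $N$ is $\mathrm{Nat}(P_j,\Sigma^\infty G)$. By (4),
$$\Phi^QN\simeq S^{\rho^Q}\wedge\mathrm{tfib}_{\mu\in\Pi^Q}\ \Omega^{\rho_\mu^Q}Z_Q(\mu),\qquad Z_Q(\mu)=\mathrm{tfib}_T\,\Sigma^\infty I_Q\big((J/\mu)_+/T\big),$$
where $T$ runs over the $Q$-stable sets of blocks. In particular $\Phi^QZ=Z_Q(0)$.

**Lemma 5.4.**

1. *The spectrum $Z_Q(\mu)$ is connective.*
2. *If some block $B$ of $\mu$ contains no point fixed by its stabiliser $Q_B$, then $Z_Q(\mu)\simeq0$.*
3. *The map $\pi_0Z^H\to(\pi_0Z)^H$ is surjective.*

*Proof.* Put $I=I_Q((J/\mu)_+)$. For a $Q$-stable set $T$ of blocks, the idempotent $\pi_T$ lifts to a $Q$-equivariant idempotent of $J_+$, so it acts on $I$. Its image on $I$ is identified with $I_Q((J/\mu)_+/T)$.

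The cube defining $Z_Q(\mu)$ is thus given by the commuting idempotents $\pi_O$, where $O$ runs over the orbits of blocks. So $Z_Q(\mu)$ is a finite spectrum whose integral homology is concentrated in degree 0, where it equals
$$\bigcap_O\ker\pi_O\subset\mathbb Z\langle I\rangle.$$
This proves (1).

For (2), let $O$ be the orbit of $B$. Definition 4.1, applied to $J_+\to(J/\mu)_+$, shows that $\pi_O$ is the identity of $I$. Its kernel is zero.

For (3), let $E$ be the pointed $H$-set obtained from $G(J_+)$ by collapsing the elements that are fixed by some $\pi_a$, $a\in J$. A $Q$-fixed element is fixed by $\pi_a$ if and only if it is fixed by $\pi_O$, where $O=Qa$. The images of the $\pi_O$ span a complement to $\bigcap_O\ker\pi_O$ in $\mathbb Z\langle G(J_+)^Q\rangle$.

It follows that the composite $Z\to\Sigma^\infty G(J_+)\to\Sigma^\infty E$ is an equivalence on every $\Phi^Q$, hence an equivalence. The group $\mathbb Z\langle E\rangle^H$ is spanned by orbit sums. These are transfers from stabilisers, so they lift to $\pi_0(\Sigma^\infty E)^H$. ∎

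Case 2 of the next proof is an instance of the contractibility arguments of Arone, Dwyer and Lesh [ADL].

**Lemma 5.5.** *For every $Q\subset H$, the fibre of $\Phi^QN\to\Phi^QZ$ is connective.*

*Proof.* Filter the homotopy limit over $\Pi^Q\setminus0$ by the last vertex of a chain. This gives the fibre a finite filtration with one layer for each $\mu>0$ in $\Pi^Q$, namely
$$\mathrm{Map}\big(\Sigma|\mathcal I|^\diamond,\ S^\delta\wedge Z_Q(\mu)\big).$$
Here $\mathcal I$ is the open interval $(0,\mu)$ of $\Pi^Q$, and $\diamond$ is unreduced suspension, with $\emptyset^\diamond=S^0$. The integer $\delta$ is the number of $Q$-orbits in $J$ minus the number of $Q$-orbits in $J/\mu$. We show that each layer is connective.

*Case 1: some block $B$ has no $Q_B$-fixed point.* The layer vanishes by Lemma 5.4(2).

*Case 2: every block $B$ has a $Q_B$-fixed point, and some $Q_B$ acts non-trivially on $B$.* Let $\kappa$ be the partition obtained by splitting each block $B$ into its $Q_B$-orbits. Then $\kappa\in\Pi^Q$ and $0<\kappa\le\mu$.

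Let $\nu\le\mu$ be in $\Pi^Q$, and let $b\in B$ be fixed by $Q_B$. The $\nu$-block of $b$ is stable under $Q_B$, so it is a union of blocks of $\kappa$. It is therefore also a block of $\nu\vee\kappa$. Hence $\nu\vee\kappa=\mu$ only if $\nu=\mu$.

In particular $\kappa\in\mathcal I$, and the inequalities $\nu\le\nu\vee\kappa\ge\kappa$ contract $\mathcal I$. The layer vanishes.

*Case 3: every $Q_B$ acts trivially on $B$.* Then $J\to J/\mu$ is injective on each $Q$-orbit. For $\nu<\nu'\le\mu$ in $\Pi^Q$, the surjection $J/\nu\to J/\nu'$ is injective on each orbit but is not injective, so it lowers the number of orbits.

Thus every chain from $0$ to $\mu$ has length at most $\delta$, and $\Sigma|\mathcal I|^\diamond$ has dimension at most $\delta$. The layer is connective by Lemma 5.4(1). ∎

*Proof of Theorem 4.3.* The realisable elements $v$ form a $\mathbb Z_p$-module. It suffices to realise $[\Sigma_j:H]\,v$ when $v$ has integer coefficients. In that case $v\in(\pi_0Z)^H$.

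By Lemma 5.5, the fibre of $N^H\to Z^H$ is connective, so $\pi_0N^H\to\pi_0Z^H$ is surjective. By Lemma 5.4(3), $v$ lifts to $\pi_0N^H$. The image of this lift in $\pi_0N^{hH}$ is a natural transformation
$$\psi:(P_j)_{hH}\longrightarrow\Sigma^\infty G\qquad\text{with }\psi_*(\iota)=v.$$

For $\sigma\in\Sigma_j$, the chamber $\sigma\iota$ is the image of $\iota$ under a permutation of the labels. Naturality and the invariance of $v$ give $\psi_*(\sigma\iota)=v$. The transfer $\Gamma^j_{\mathbb S}\to(P_j)_{hH}$ sends $\iota$ to the sum of the $\sigma\iota$ over the cosets of $H$. Its composite with $\psi$ therefore sends $\iota$ to $[\Sigma_j:H]\,v$. ∎

## 6. The Campbell–Selick comparison

In this section, $q=p^s$ is adapted to $j$. We apply Theorem 4.3 to a sum of Gauss sums, and compute the effect of the resulting map in homology. For $p=2$, the algebra below reproves part of Kuhn's cohomological comparison [K].

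**Notation 6.1.** In the group ring $W[\mathbb F_q]$ of the additive group, set
$$g_0=[0],\qquad g_a=-\sum_{z\in\mathbb F_q^\times}\omega(z)^{-a}[z]\quad(0<a<q-1).$$
For $0<a<q-1$, the element $g_a$ spans the part of weight $a$, and lies in the augmentation ideal.

**Lemma 6.2.** *For $0\le a<q-1$, one has $g_1^a=u_a\,a!\,g_a$ with $u_a\in W^\times$.*

*Proof.* The case $a=0$ is clear. For $a>0$, the weights show that $g_1^a=t_ag_a$ for some $t_a\in W$. A non-trivial additive character of $\mathbb F_q$ sends $g_a$ to a Gauss sum. By Stickelberger's theorem [Wa, §6.2], its $p$-adic valuation is $s_p(a)/(p-1)$, where $s_p(a)$ is the sum of the digits of $a$ in base $p$. Hence $t_a$ has valuation $(a-s_p(a))/(p-1)$. This is the valuation of $a!$, by Legendre's formula. ∎

For $X\in\mathrm{Fin}_*$, let $R$ be the algebra of functions $\mathbb F_q\langle X\rangle\to k$, and let $U\subset R$ be the space of $k$-linear forms. Both are contravariant in $X$. The coordinates $y_x$ form a basis of $U$, and $R=k[y_x]/(y_x^q-y_x)$.

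Let $R^j$ be the span of the monomials of positive degree congruent to $j$ modulo $q-1$. It is dual to the part of weight $j$ of $k\langle\mathbb F_q\langle X\rangle\rangle$. Since $j<q$, it contains the symmetric power $S^j(U)$ as a subfunctor.

**Lemma 6.3.** *Suppose that $p^{(p-1)2^{r+1}}$ divides $j$. The cosimplicial vector space obtained by evaluating $R^j/S^j(U)$ on $S^n$ has no cohomology in degrees $\le r$.*

*Proof.* For a power $t$ of $p$, let $\bar S_t(U)=S^*(U)/(u^t:u\in U)$. Filtering by degree shows that $R^j/S^j(U)$ has layers $\bar S_q^{j'}(U)$, with $j'>j$ and $j'\equiv j\pmod{q-1}$.

The $p$-th powers generate a natural subalgebra $B$ of $\bar S_q(U)$. Pointed maps act on $U$ by matrices with entries $0$ and $1$, so $y_x\mapsto y_x^p$ gives a natural isomorphism $\bar S_{q/p}(U)\cong B$. The algebra $\bar S_q(U)$ is free over $B$ on the monomials with all exponents less than $p$. Filtering it by the ideals $B^{\ge e}\bar S_q(U)$ therefore gives the associated graded $B\otimes\bar S_p(U)$. By induction on $s$, $\bar S_q^{j'}(U)$ has a natural filtration with layers
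$$\bigotimes_{i=0}^{s-1}\bar S_p^{\alpha_i}(U),\qquad\sum_i\alpha_ip^i=j'.\tag{5}$$

Now evaluate on $S^n$. In cosimplicial degree $d$, the space $U$ has dimension $\binom dn$, which is at most $2^d$ and vanishes for $d=0$. So if $a\ge1$ and $H^d\bar S_p^a(U)\ne0$, then $d\ge1$ and $a\le(p-1)2^d$.

Suppose that a layer (5) has cohomology in some degree $\le r$. By the Eilenberg–Zilber and Künneth theorems, there are integers $d_i\ge1$, one for each non-zero $\alpha_i$, with $\sum d_i\le r$ and $\alpha_i\le(p-1)2^{d_i}$. Then
$$\sum_i\alpha_i\le(p-1)\sum_i2^{d_i}\le(p-1)2^r.$$
Lemma 3.3, with $c=(p-1)2^r$, gives $j'=j$. This is a contradiction. The filtrations are finite in each cosimplicial degree, so the lemma follows. ∎

**Proposition 6.4.** *There is a map $\theta_q:T(n,j)\to C_q(n,j)$ that is injective in mod $p$ homology. It is bijective on $H_d$ for $d\le r$ when $p^{(p-1)2^{r+1}}$ divides $j$.*

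*Proof.* Consider the element
$$v=\sum_{i=0}^{s-1}g_{p^i}^{\otimes j}\in W[\mathbb F_q]^{\otimes j}=W[\mathbb F_q\langle J_+\rangle].$$
The Frobenius of $W$ permutes its terms, so its coefficients lie in $\mathbb Z_p$. It is invariant under $\Sigma_j$, and it is killed by each $\pi_a$ because the $g_{p^i}$ have augmentation zero. Its terms have weights $p^ij$ and are permuted by the Galois subgroup of $\Lambda$. Hence $f_jv=v$.

Theorem 4.3 and Example 4.2 give a natural transformation
$$\theta:\Gamma^j_{\mathbb S}(X)\to\big(\Sigma^\infty\mathbb F_q\langle X\rangle\big)^\wedge_p\qquad\text{with }\theta_*(\iota)=v.$$
Evaluate it on the simplicial set $S^n$, realise, and complete the target. Since $\Sigma^\infty K(\mathbb F_q,n)$ is $p$-complete, Proposition 2.2 gives a map $T(n,j)\to\Sigma^\infty K(\mathbb F_q,n)$. Let $\theta_q$ be its composite with the projection onto $C_q(n,j)$.

We next compute $\theta_*$ on $\pi_0$ for a finite set $X$. A labelling $J\to\bar X$ with fibres of sizes $a_x$ sends $\iota$ to $\big(\prod_xa_x!\big)\gamma_a$. The target of $\theta_*$ is torsion-free, so naturality determines $\theta_*(\gamma_a)$ from $v$. It follows that $f_j\theta_*=\theta_*$. By Lemma 6.2, the component of weight $j$ of $\theta_*(\gamma_a)$ is
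$$\bigotimes_x\frac{g_1^{a_x}}{a_x!}=\Big(\prod_xu_{a_x}\Big)\bigotimes_xg_{a_x}.$$

Reduce this component modulo $p$ and dualise. This gives a natural map $\theta^*:R^j\to S^j(U)$. For $0\le a,b<q-1$, the pairing of $g_a$ with the function $y^b$ is $1$ if $a=b$ and $0$ otherwise, by orthogonality of characters. So the restriction of $\theta^*$ to $S^j(U)$ is diagonal in the monomial basis, with invertible entries. Hence $\theta^*$ is naturally split surjective, with kernel isomorphic to $R^j/S^j(U)$.

In each simplicial degree, the source and target of $\theta$ have mod $p$ homology concentrated in degree 0. By (2), the map induced by $\theta_q$ in cohomology with coefficients in $k$ is therefore the map induced by $\theta^*$, evaluated on $S^n$. It is surjective, and Lemma 6.3 gives its bijectivity in the stated range. ∎

**Remark 6.5.** In $S^*(U)$, taking $p$-th powers moves along an infinite chain of copies of $U$, spanned by the $y_x^{p^i}$. In $R$, this chain closes into a cycle of length $s$. The operator $d$ of the introduction is the backward shift along the chain, so it is locally nilpotent in the first case and periodic in the second.

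## 7. The telescopes of the spectra $T(n,j)$

In this section, we deduce the results of the introduction. The last step is a compactness argument of the kind used by Wilkerson [Wi].

**Theorem 7.1.** *Let $p$ be any prime and $n,j\ge1$.*

1. *There is a map $\theta:T(n,j)\to C(n,j)$ that is injective in mod $p$ homology. It is bijective on $H_d$ for $d\le r$ when $p^{(p-1)2^{r+1}}$ divides $j$.*
2. *There are sequences $T(n,j)\to T(n,p^{\ell_1}j)\to T(n,p^{\ell_2}j)\to\cdots$, with $0<\ell_1<\ell_2<\cdots$, of maps that are injective in mod $p$ homology. The telescope of every such sequence is equivalent to $C(n,j)$.*

*Proof.* (1) By Proposition 3.5, there are an adapted $q$ and a map $C_q(n,j)\to C(n,j)$ that is bijective in homology in degrees $\le nj$. Compose it with $\theta_q$. The homology of $T(n,j)$ vanishes above degree $nj$, and the divisibility hypothesis implies $r\le nj$. So the claim follows from Proposition 6.4.

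(2) Write $T_\ell=T(n,p^\ell j)$ and $C=C(n,j)=C(n,p^\ell j)$. Part (1) gives maps $\theta_\ell:T_\ell\to C$. These spectra are bounded below, with finitely generated $p$-local homology in each degree. By (1) and the Hurewicz theorem, the connectivity of the cofibre of $\theta_\ell$ tends to infinity with $\ell$.

Since $T_\ell$ is finite, $\theta_\ell$ lifts through $\theta_{\ell'}$ for all large $\ell'$. The lift is injective in homology because $\theta_\ell$ is. This constructs a sequence as in the statement.

Now take any such sequence, let $T_\infty$ be its telescope, and fix $r$. For large $\ell$, the map $\theta_\ell$ is bijective in homology in degrees $\le r+1$. It therefore induces an equivalence of Postnikov truncations $\tau_{\le r}T_\ell\simeq\tau_{\le r}C$.

In particular, for $d\le r+1$, the dimension of $H_dT_\ell$ is eventually constant. The maps in the sequence are injective in homology, so they are eventually bijective in these degrees. They are then equivalences on $\tau_{\le r}$, and so
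$$\tau_{\le r}T_\infty\simeq\tau_{\le r}C\qquad\text{for every }r.$$

These truncations have finitely many non-zero homotopy groups, all finite. The set $\mathcal E_r$ of homotopy classes of equivalences between them is therefore finite and non-empty. Hence $\lim_r\mathcal E_r$ is non-empty. By the Milnor sequence, an element of this limit lifts to a map
$$T_\infty\longrightarrow\mathrm{holim}_r\,\tau_{\le r}C\simeq C,$$
which is an isomorphism on all homotopy groups. ∎

**Corollary 7.2** (Kuhn's conjecture). *At the prime 2, for all $n,j\ge1$,*
$$\varphi^{-1}T(n,j)\simeq\bigvee_\lambda m_\lambda(j)\,Y_\lambda(n).$$
*The multiplicities are those of the classical splitting for $n=1$. The spectrum $\Sigma^\infty K(\mathbb Z/2,n)$ is a wedge summand of $\varphi^{-1}T(n,1)$.*

*Proof.* The maps $\varphi$ are injective in mod 2 homology [K], so Theorem 7.1(2) applies. The numbers $m_\lambda(j)$ do not depend on $n$. For $n=1$, the cohomologies of the $Y_\lambda(1)$ are pairwise non-isomorphic indecomposable unstable modules [HK], so the multiplicities in the classical splitting are uniquely determined. Finally, $Y_{(1)}(n)=\Sigma^\infty K(\mathbb Z/2,n)$ and $m_{(1)}(1)=1$. ∎

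## 8. Examples and applications

In this section, we compute the first multiplicities and give two consequences of Theorem 7.1.

**Example 8.1.** Let $p=2$ and $j=1$. The ways of writing $1$ as a sum of at most four powers of $2$ are
$$1,\qquad\tfrac12+\tfrac12,\qquad\tfrac12+\tfrac14+\tfrac14,\qquad\tfrac14+\tfrac14+\tfrac14+\tfrac14,\qquad\tfrac12+\tfrac14+\tfrac18+\tfrac18.$$
They correspond to the weights $(1)$, $(2)$, $(2,1)$, $(4)$ and $(2,1,1)$. A highest weight occurs once, and weights not dominated by it do not occur. Hence
$$\varphi^{-1}T(n,1)\simeq\Sigma^\infty K(\mathbb Z/2,n)\vee Y_{(2,1)}(n)\vee Y_{(2,1,1)}(n)\vee E,$$
where $E$ is $(5n-1)$-connected.

**Proposition 8.2.** *At every prime, each $Y_\lambda(n)$ is a retract of $C(n,j)$ for some $j$. Moreover, $\Sigma^\infty K(\mathbb Z/p,n)$ is a retract of $\bigvee_{j=1}^{p-1}C(n,j)$.*

*Proof.* For $j=\sum_i\lambda_ip^{i-1}$, the highest weight contributes to $m_\lambda(j)$. By (1), $\Sigma^\infty K(\mathbb Z/p,n)\simeq\bigvee_{j=1}^{p-1}Y_{(j)}(n)$, which gives the second statement. ∎

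**Proposition 8.3.** *Let $1\le h<n$. In any sequence as in Theorem 7.1(2), the composite $T(n,j)\to T(n,p^{\ell_i}j)$ is zero in the Morava K-theory $K(h)_*$ for large $i$.*

*Proof.* The space $K(\mathbb Z/p,n)$ is $K(h)$-acyclic for $n>h$ ([RW], and [JW] for $p=2$). By Lemma 3.2, so is the telescope $C(n,j)$. Since $K(h)_*T(n,j)$ is finitely generated, it is killed at a finite stage. ∎
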